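\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title{\Large\bf On the potential as an eigenfunction of the Witten-Laplacian and the least diameter of compact shrinking solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that when the potential of a Witten-Laplacian is one of its own eigenfunctions, the eigenvalue obeys, in a range containing the soliton case, the dimensional estimate known for the ordinary Laplacian. For non-trivial compact shrinking Ricci solitons $Ric+\nabla^2f=\lambda g$ this gives, in each dimension, a diameter bound larger than that of Futaki, Li and Li and larger than the one given by the sharp comparison theorem of Andrews and Ni. For K\"ahler solitons we prove that the minimum and maximum sets of $f$ are more than $\pi/\sqrt\lambda$ apart, which is optimal. Finally, we construct smooth non-trivial solitons with diameter less than $(\pi+\epsilon)/\sqrt\lambda$ for every $\epsilon>0$. Hence no universal diameter bound has a constant larger than $\pi$.
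\end{abstract}

\section{Introduction}

Futaki and Sano \cite{FS} discovered that a compact shrinking Ricci soliton of small diameter is Einstein. Their argument and its refinements in \cite{AN, FLL} combine two facts: the soliton potential is an eigenfunction of a Witten-Laplacian, and a lower bound on the Bakry-Emery Ricci curvature bounds the first eigenvalue from below. The second fact is known in sharp form, so this method has reached its limit. In this paper we go past that limit by using that the eigenfunction and the weight are the same function. We also give examples showing how much room is left.

We begin with the notation. All manifolds are connected and without boundary. For a smooth function $\phi$ on a compact Riemannian manifold $(M,g)$, the Witten-Laplacian is $\Delta_\phi=\Delta-\nabla\phi\cdot\nabla$. It satisfies the Bochner formula
\begin{equation}\label{boch}
\tfrac12\Delta_\phi|\nabla u|^2=|\nabla^2u|^2+\langle\nabla u,\nabla\Delta_\phi u\rangle+(Ric+\nabla^2\phi)(\nabla u,\nabla u).
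\end{equation}
We write $d$ for the diameter of $M$, and $\delta(\phi)\le d$ for the distance between the sets where $\phi$ attains its minimum and its maximum.

For $n\ge2$, $K\ge0$ and $K\ell^2<(n-1)\pi^2$, let $\Lambda(n,K,\ell)$ be the first non-zero Neumann eigenvalue on $(-\ell/2,\ell/2)$ of
\begin{equation}\label{model}
\frac{d^2}{dt^2}-T(t)\frac d{dt},\qquad T(t)=\sqrt{(n-1)K}\,\tan\Big(\sqrt{\tfrac K{n-1}}\;t\Big).
\end{equation}
Define $\Lambda(\infty,K,\ell)$ in the same way with $T(t)=Kt$. For $3\le n\le\infty$, let $d_n$ be the unique number with
\[
\Lambda(n,1,d_n)=2 .
\]

Our first result is the following eigenvalue estimate.

\begin{theorem}\label{th1}
Let $(M,g)$ be a compact Riemannian manifold of dimension $n\ge2$, and let $\phi$ be a non-constant smooth function with
\[
Ric+\nabla^2\phi\ge Kg,\qquad \Delta_\phi\phi=-\mu\phi,\qquad \mu\ge\frac{n+1}{n-1}K\ge0 .
\]
If $Kd^2<(n-1)\pi^2$, then $\mu\ge\Lambda(n,K,d)$.
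\end{theorem}

A gradient shrinking Ricci soliton is a triple $(M,g,f)$ with
\begin{equation}\label{srs}
Ric+\nabla^2f=\lambda g,\qquad\lambda>0 .
\end{equation}
It is non-trivial if $f$ is not constant. Non-trivial compact examples exist only for $n\ge4$ \cite{Ha, Iv}. Theorem \ref{th1} gives the following bound, with no further assumption.

\begin{theorem}\label{th2}
Every non-trivial compact shrinking Ricci soliton \eqref{srs} of dimension $n$ satisfies
\[
d\ge\frac{d_n}{\sqrt\lambda},\qquad\text{and}\qquad d_n>d_\infty+\frac1{14(n-1)} .
\]
\end{theorem}

In the K\"ahler case the constant is considerably larger.

\begin{theorem}\label{th3}
Let $(M,g,f)$ be a non-trivial compact shrinking Ricci soliton \eqref{srs}. Suppose that $g$ is K\"ahler, or more generally that $Ric$ has no simple eigenvalue at any point. Then
\[
d\ge\delta(f)>\frac\pi{\sqrt\lambda}.
\]
The infimum of $\sqrt\lambda\,\delta(f)$ over all non-trivial compact shrinking K\"ahler-Ricci solitons equals $\pi$.
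\end{theorem}

\begin{corollary}
A compact shrinking Ricci soliton of dimension $n\ge 4$ with $d<d_n/\sqrt\lambda$ is Einstein. A compact shrinking K\"ahler-Ricci soliton with $d\le\pi/\sqrt\lambda$ is K\"ahler-Einstein.
\end{corollary}

Our last result goes in the opposite direction.

\begin{theorem}\label{th4}
There is a constant $C$ such that, for every sufficiently large integer $m$, there is a smooth non-trivial compact shrinking Ricci soliton of dimension $4m+3$ with
\[
\sqrt\lambda\,d\le\pi+\frac C{\sqrt m}.
\]
\end{theorem}

\begin{remark}
Under $Ric+\nabla^2\phi\ge Kg$ alone, the first non-zero eigenvalue of $\Delta_\phi$ satisfies
\begin{equation}\label{old}
\lambda_1\ge\Lambda(\infty,K,d)\ge\sup_{0<s<1}\Big\{4s(1-s)\frac{\pi^2}{d^2}+sK\Big\}.
\end{equation}
The first inequality is due to Chen and Wang \cite{CW}, Bakry and Qian \cite{BQ}, and Andrews and Ni \cite{AN}. The second is due to Futaki, Li and Li \cite{FLL}. Andrews and Ni showed that the first is sharp in every dimension $n\ge3$. For constant $\phi$ one has $\lambda_1\ge\Lambda(n,K,d)$ by Kr\"oger \cite{Kr}; see also \cite{BQ, AC}. Since $\Lambda(n,K,d)>\Lambda(\infty,K,d)$ for $K>0$, this dimensional bound fails for general weights. Theorem \ref{th1} recovers it for the eigenfunction $\phi$, with no assumption on the size of $\phi$.
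\end{remark}

\begin{remark}
The lower bounds for $\sqrt\lambda\,d$ stated in \cite{FS}, \cite{AN} and \cite{FLL} are $10\pi/13$, $\sqrt{2/3}\,\pi$ and $2(\sqrt2-1)\pi$ respectively. See \cite{CH, FG} for related estimates. As noted in \cite[Section 4]{AN}, the first inequality in \eqref{old} gives slightly more, namely $d_\infty$. By its sharpness, no estimate of $\lambda_1$ in terms of $n$, $K$ and $d$ alone can do better. Numerically,
\[
2(\sqrt2-1)\pi=2.6025\ldots,\qquad d_\infty=2.6138\ldots,\qquad d_4=2.663\ldots.
\]
Thus Theorem \ref{th2} improves on $d_\infty$ in every dimension, but by an amount which tends to zero as $n\to\infty$. The improvement in Theorem \ref{th3} is uniform in $n$.
\end{remark}

\begin{remark}
Andrews and Ni expected $d_\infty$ to be far from the optimal constant. By Theorem \ref{th4}, the infimum of $\sqrt\lambda\,d$ over non-trivial compact shrinkers of all dimensions lies in $[d_\infty,\pi]$. We have not been able to decide whether it equals $\pi$, that is, whether the diameter bound of Theorem \ref{th3} holds without any hypothesis on $Ric$. The examples of Theorem \ref{th4} have odd dimension, so they are not K\"ahler. A non-K\"ahler compact shrinker of dimension eight was recently found by Buttsworth and Wood \cite{BW} with computer assistance.
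\end{remark}

\section{Proof of Theorem \ref{th1}}

The first step reduces the problem to one dimension. It is a form of the gradient comparison method of \cite{ZY, Kr, BQ}. Note that $\mu>0$ and $\min\phi<0<\max\phi$, since $\phi$ is a non-constant eigenfunction. A dot denotes $d/dt$.

\begin{lemma}\label{red}
Let $\phi$ be non-constant, with $Ric+\nabla^2\phi\ge Kg$ and $\Delta_\phi\phi=-\mu\phi$. There are an open interval $J$ of length $\ell\le\delta(\phi)$ and an increasing $C^1$ diffeomorphism $s:J\to(\min\phi,\max\phi)$ with the following properties.

{\rm(i)} $F=\dot s$ tends to $0$ at both ends of $J$, and $\xi=-\log F$ is locally semiconcave.

{\rm(ii)} Put $p=s/F$ and $w=\dot\xi$, so that $\dot p=1+pw$. For almost every $t$ there is a point of $M$ at which $\nabla\phi$ is an eigenvector of $\nabla^2\phi$ with eigenvalue $\dot F(t)$, and at which the restriction $A$ of $\nabla^2\phi$ to $(\nabla\phi)^\perp$ satisfies
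\begin{equation}\label{ric}
\dot w\le\mu-K+\mu pw-\frac{|A|^2}{F^2},\qquad {\rm tr}\,A=F\,(F-\mu p+w).
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Let $I=(\min\phi,\max\phi)$ and
\[
\Theta(s)=\max\{|\nabla\phi|^2(x):\phi(x)=s\}.
\]
This function is upper semicontinuous on $\bar I$ and vanishes at the endpoints.

It is positive on $I$. Indeed, if $s\ge0$, then $\Delta_\phi\phi\le0$ on $\{\phi>s\}$, and Hopf's lemma applies to a small ball in this set whose boundary touches $\{\phi=s\}$. If $s<0$, use $\{\phi<s\}$ instead.

Let $x$ realize $\Theta(s)$. Evaluating $|\nabla\phi|^2$ along the integral curve of $\nabla\phi/|\nabla\phi|^2$ through $x$ gives a smooth function which touches $\Theta$ from below at $s$. Hence $\Theta$ is continuous, and so locally bounded away from zero on $I$. These support functions therefore have locally uniform $C^2$ bounds, and $\Theta$ is locally semiconvex.

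Define $t$ by $dt=ds/\sqrt{\Theta(s)}$. Then $t\circ\phi$ has gradient of norm at most $1$ on $\phi^{-1}(I)$, so the range $J$ of $t$ has length at most $\delta(\phi)$. We have $F=\sqrt\Theta$ and $\dot F=\Theta'/2$, which gives (i).

Suppose that $\Theta$ is twice differentiable at $s$, as it is almost everywhere, and let $x$ realize $\Theta(s)$. Take the second order Taylor polynomial of $\Theta$ at $s$, and let $Q$ be obtained by adding $\epsilon(\,\cdot-s)^2$. Then $|\nabla\phi|^2-Q(\phi)$ has a local maximum at $x$. Letting $\epsilon\downarrow0$, we get at $x$
\[
\nabla^2\phi(\nabla\phi)=\tfrac12\Theta'\,\nabla\phi,\qquad
\Delta_\phi|\nabla\phi|^2\le\Theta\Theta''-\mu s\Theta' .
\]
By \eqref{boch},
\[
\dot F^2+|A|^2-(\mu-K)F^2\le F\ddot F-\mu s\dot F .
\]
Since $w=-\dot F/F$, this is the inequality in \eqref{ric}. The trace formula follows from $\Delta\phi=|\nabla\phi|^2-\mu\phi$. \hfill$\square$

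\medskip

Put $\kappa=1/(n-1)$. Then \eqref{ric} gives
\begin{equation}\label{ric2}
\dot w\le\mu-K+\mu pw-\kappa(\mu p-w-F)^2 .
\end{equation}
For an eigenfunction of the ordinary Laplacian one gets the same inequality without the term $F$ in the square. This term has an unfavourable effect on part of $J$. We cancel it by following two points which move in opposite directions and at which $F$ takes the same value.

\medskip

\noindent{\bf Proof of Theorem \ref{th1}.} Suppose that $\mu<\Lambda(n,K,d)$, and put
\[
G(p,w)=\mu pw-\kappa(\mu p-w)^2 .
\]

{\it Step 1: the model.} Let $v''-Tv'=-\mu v$ with $v(0)=0$, $v'(0)=1$. Since $T'=K+\kappa T^2$, the even function $\chi=v'\exp(-\frac12\int_0^tT)$ solves
\begin{equation}\label{schr}
-\chi''+\Big(\frac K2+\frac{1+2\kappa}4T^2\Big)\chi=\mu\chi .
\end{equation}
The same substitution identifies $\Lambda(n,K,d)$ with the first Dirichlet eigenvalue of the operator in \eqref{schr}. By domain monotonicity, $v'>0$ on $[0,d/2]$. On this interval $p_0=v/v'\ge0$ and $w_0=\mu p_0-T$ are bounded, vanish at $0$, and satisfy
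\begin{equation}\label{mod2}
p_0'=1+p_0w_0,\qquad w_0'=\mu-K+G(p_0,w_0).
\end{equation}
The function $Z=w_0-2\kappa T$ has $Z(0)=0$ and
\[
Z'=\mu-(1+2\kappa)K+\kappa(1+2\kappa)T^2+\big(w_0+(1+2\kappa)T\big)Z .
\]
By hypothesis $\mu\ge(1+2\kappa)K$, so $Z\ge0$. Now $G(p_0,w_0)=w_0^2+Tw_0-\kappa T^2$ and $\partial_pG(p_0,w_0)=\mu Z$, and $G$ is concave in $p$. Therefore
\begin{equation}\label{mono}
w_0\ge0,\qquad G(p_0,w_0)\ge0,\qquad G(p,w_0)\le G(p_0,w_0)\ \text{ for }p\le p_0 .
\end{equation}

{\it Step 2: monotone envelopes.} Translate $t$ so that $\xi$ attains its minimum at $0$, and write $J=(-\ell_-,\ell_+)$. For $0\le t<\ell_\pm$ put
\[
\xi_\pm(t)=\min_{t\le t'<\ell_\pm}\xi(\pm t'),\qquad F_\pm=e^{-\xi_\pm},\qquad p_\pm(t)=\pm\frac{s(\pm t)}{F_\pm(t)} .
\]
The functions $\xi_\pm$ are non-decreasing, start at $\xi(0)$ and tend to $+\infty$. They are locally semiconcave, since they are infima of translates of $\xi(\pm\,\cdot)$ and the minimizing $t'$ stays locally in a compact set.

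Let $w_\pm\ge0$ be the right derivative of $\xi_\pm$. A semiconcave function is differentiable at a minimum point, so $w_\pm(0)=0$. Since $F_\pm(t)\ge F(\pm t)$,
\begin{equation}\label{pp}
\dot p_\pm\le1+p_\pm w_\pm\quad\text{a.e.}
\end{equation}
Where $\xi_\pm(t)<\xi(\pm t)$, the function $\xi_\pm$ is locally constant. Hence at almost every point of $\{w_\pm>0\}$ the functions $\xi_\pm(t)$ and $\xi(\pm t)$ agree to second order, and \eqref{ric2} applies. At almost every point of $\{w_\pm=0\}$ we have $\dot w_\pm=0\le\mu-K$. The singular part of $dw_\pm$ is non-positive. So for $0\le a\le b<\ell_\pm$,
\begin{equation}\label{ww}
w_\pm(b)-w_\pm(a)\le\int_a^b\big(\mu-K+\mu p_\pm w_\pm-\kappa H_\pm^2\,{\bf 1}_{\{w_\pm>0\}}\big)dt,
\end{equation}
where $H_\pm=\mu p_\pm-w_\pm\mp F_\pm$.

{\it Step 3: pairing the two sides.} Extend $\xi_\pm$ by $+\infty$ to $[0,\infty)$. For $0\le\tau<\ell/2$ let
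\[
t_+(\tau)=\max\{a\in[0,2\tau]:\xi_+(a)\le\xi_-(2\tau-a)\},\qquad t_-(\tau)=2\tau-t_+(\tau).
\]
By continuity $\xi_+(t_+)=\xi_-(t_-)=:y(\tau)$, and this value is finite because $2\tau<\ell$. The monotonicity of $\xi_\pm$ gives
\[
t_+(\tau)\le t_+(\tau+h)\le t_+(\tau)+2h\qquad(h>0).
\]
Thus $t_\pm$ are non-decreasing and Lipschitz, with $t_+'+t_-'=2$. In particular they can be used to change variables in integrals.

From now on quantities with index $\pm$ are evaluated at $t_\pm(\tau)$. Then $F_+=F_-$, and $y'=w_+t_+'=w_-t_-'$ almost everywhere. Put
\[
P=\frac{p_++p_-}2=\frac{e^y}2\big(s(t_+)-s(-t_-)\big),\qquad W=\frac{w_++w_-}2 .
\]
Both are non-negative and vanish at $\tau=0$, and $P\to\infty$ as $\tau\to\ell/2$.

Define $\theta=t_+'t_-'$ where $y'>0$, and $\theta=0$ elsewhere. Then $0\le\theta\le1$ and $y'=\theta W$. Where $y'>0$, both $w_\pm$ are positive, and the Cauchy-Schwarz inequality gives
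\[
\frac{t_+'H_+^2+t_-'H_-^2}2\ge\theta\Big(\frac{H_++H_-}2\Big)^2=\theta(\mu P-W)^2 .
\]
Here the terms $F_\pm$ have cancelled. Averaging \eqref{pp} and \eqref{ww}, we obtain
\begin{equation}\label{avg}
P'\le1+\theta PW,\qquad W(b)-W(a)\le\int_a^b\big(\mu-K+\theta\,G(P,W)\big)d\tau .
\end{equation}

{\it Step 4: comparison.} Fix $\tau_1<\ell/2\le d/2$. All the functions above are bounded on $[0,\tau_1]$. Let
\[
e=\max(P-p_0,0)+\max(W-w_0,0).
\]
For a suitable constant $C$ we have $\theta PW\le p_0w_0+Ce$. At points where $W>w_0$, \eqref{mono} gives
\[
G(P,W)\le G(\min(P,p_0),w_0)+Ce\le G(p_0,w_0)+Ce .
\]
The right side is non-negative, so it also bounds $\theta\,G(P,W)$ at these points.

Now subtract \eqref{mod2} from \eqref{avg}. For $P$, integrate from $0$. For $W$, integrate from times at which $W\le w_0$, and let these times tend to their supremum in $[0,\tau]$. This yields $e(\tau)\le2C\int_0^\tau e$, and so $e=0$ by Gronwall's lemma. Hence $P\le p_0$ on $[0,\ell/2)$. This is impossible, because $p_0$ is bounded and $P$ is not. \hfill$\square$

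\section{Proof of Theorem \ref{th2}}

We use the following fact.

\begin{lemma}[\cite{FS}]\label{lfs}
On a compact soliton \eqref{srs}, one has $\Delta_ff=-2\lambda f$ after adding a constant to $f$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{th2}.} By scaling we may take $\lambda=1$. By \eqref{schr}, $\Lambda(n,1,\ell)$ is continuous and strictly decreasing in $\ell$. It tends to $\infty$ as $\ell\to0$. As $\ell\to\pi\sqrt{n-1}$ it tends to $n/(n-1)$, the eigenvalue of $\chi=\cos^{(n+1)/2}(t/\sqrt{n-1})$. For $n=\infty$ the corresponding limit is $1$. So $d_n$ is well defined for $3\le n\le\infty$.

If $d<d_n$, then Lemma \ref{lfs} and Theorem \ref{th1}, with $K=1$ and $\mu=2$, give $2\ge\Lambda(n,1,d)>2$. Hence $d\ge d_n$.

It remains to estimate $\rho=d_n/d_\infty$. Since $T^2\ge t^2$, \eqref{schr} shows that $\rho\ge1$. Let $\chi$ be the first Dirichlet eigenfunction of \eqref{schr} on $(-d_n/2,d_n/2)$, with $\int\chi^2=1$. Put $I_1=\int\chi'^2$ and $I_2=\int t^2\chi^2$. Then
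\[
I_1+\frac{1+2\kappa}4I_2\le\frac32,\qquad 1=-2\int t\chi\chi'\le2\sqrt{I_1I_2},
\]
and so $I_2\ge1/6$. Using $\chi(\rho t)$ as a test function for the problem with $n=\infty$, we get
\[
\frac32\le\rho^2I_1+\frac{I_2}{4\rho^2}\le\rho^2\Big(I_1+\frac{I_2}4\Big)\le\rho^2\Big(\frac32-\frac\kappa{12}\Big).
\]
Thus $\rho\ge1+\kappa/36$. By \eqref{old}, $d_\infty\ge2(\sqrt2-1)\pi>36/14$. Therefore $d_n>d_\infty+\kappa/14$. \hfill$\square$

\section{Proof of Theorem \ref{th3}}

Take $\lambda=1$, normalize $f$ by Lemma \ref{lfs}, and apply Lemma \ref{red} with $K=1$ and $\mu=2$. By hypothesis $\nabla^2f=g-Ric$ has no simple eigenvalue. In the K\"ahler case this holds because $Ric$ commutes with the complex structure. So $\dot F$ is also an eigenvalue of $A$, and $|A|^2\ge\dot F^2$.

Define $c=(p-w)/F$, that is,
\begin{equation}\label{defc}
\dot s=F,\qquad\dot F=-s+cF^2 .
\end{equation}
By \eqref{ric}, almost everywhere
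\begin{equation}\label{cmono}
\dot c=\frac{\dot p-\dot w+w(p-w)}F\ge\frac{|A|^2-\dot F^2}{F^3}\ge0 .
\end{equation}
The singular part of $dc$ is also non-negative, since $\xi$ is semiconcave. Hence $c$ is non-decreasing.

Write $s=r\sin\vartheta$ and $F=r\cos\vartheta$, with $r>0$ and $|\vartheta|<\pi/2$. Then $\vartheta\to\pm\pi/2$ at the two ends of $J$, and $r$ has positive limits there. Put $z=cr$ and $y=z\sin\vartheta\cos^2\vartheta$. From \eqref{defc},
\[
\dot\vartheta=1-y,\qquad\dot r=\frac{cF^3}r,\qquad dz=r\,dc+\frac{c^2F^3}r\,dt\ge0 .
\]
So the function $\Phi=\vartheta-\frac13z\cos^3\vartheta$ satisfies, as measures,
\[
d\Phi=(1+y)(1-y)\,dt-\tfrac13\cos^3\vartheta\,dz\le(1-y^2)\,dt .
\]

To find its boundary behaviour, note that $z\cos^3\vartheta=F(s+\dot F)/r^2$. Since $F$ is positive and tends to $0$, there is a sequence tending to the right end of $J$ along which $\dot F\le0$. Along it $\liminf\Phi\ge\pi/2$. In the same way $\limsup\Phi\le-\pi/2$ along a sequence tending to the left end. We conclude that
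\[
\delta(f)\ge\ell\ge\pi+\int_Jy^2\,dt .
\]

Suppose that $\ell=\pi$. Then $y=0$ almost everywhere, so $c\equiv0$ and $\dot F=-s$. By \eqref{cmono}, $|A|^2=\dot F^2$. Thus the remaining eigenvalues of $A$ vanish, and ${\rm tr}\,A=\dot F=-s$. But \eqref{ric} gives ${\rm tr}\,A=F^2-2s-\dot F=F^2-s$, a contradiction. Hence $\delta(f)>\pi$.

For the last assertion, consider the soliton of Koiso \cite{Ko} and Cao \cite{Cao} on the blow-up of $\mathbb{CP}^{m+1}$ at a point. Its moment coordinate $x$ takes values in $[-1,1]$, and
\[
f=c_mx,\qquad|\nabla x|^2=\frac2{\rho_m(x)}\int_x^1u\,\rho_m(u)\,du,\qquad
\rho_m(x)=\Big(1+\frac x{m+1}\Big)^me^{-c_mx},
\]
where $c_m$ is determined by $\int_{-1}^1x\rho_m\,dx=0$. As $m\to\infty$ we have $c_m\to1$, and $\rho_m\to1$ uniformly. Hence $|\nabla x|^2/(1-x^2)\to1$ uniformly, and $\delta(f)=\int_{-1}^1dx/|\nabla x|\to\pi$. \hfill$\square$

\section{Shrinking solitons of small diameter}

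In this section we prove Theorem \ref{th4}, with $\lambda=1$. The notation is independent of Sections 2--4. The solitons live on $S^2$-bundles over manifolds of small diameter. The ansatz combines that of \cite{Ko, Cao, DW} with the torus bundles of Wang and Ziller \cite{WZ}. The small diameter comes from the following result.

\begin{theorem}[Biquard-Guenancia \cite{BG}]\label{thBG}
Let $X$ be a Fano manifold of complex dimension $m\ge2$ and $D$ a smooth anticanonical divisor. For small $\beta>0$ there is a K\"ahler metric $\omega_\beta$ with cone angle $2\pi\beta$ along $D$ and $Ric(\omega_\beta)=\omega_\beta$ on $X\setminus D$. As $\beta\to0$, $(X,\omega_\beta)$ converges in the Gromov-Hausdorff sense to the interval $\big([0,\frac\pi2],\frac2{m+1}ds^2\big)$.
\end{theorem}

About the limit we use only that its diameter is $O(m^{-1/2})$. For $\beta=1/p$ with $p$ an integer, $\omega_\beta$ is a smooth orbifold metric, by the regularity of the Monge-Amp\`ere equation in uniformizing charts.

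\medskip

\noindent{\bf The manifolds.} Let $Q(y)=y_0^{m+1}+\dots+y_m^{m+1}$ and $D=\{Q=0\}\subset\mathbb{CP}^m$. For a large prime $p>m+1$, consider the smooth compact manifold
\[
S_p=\{(z,y)\in\mathbb C\times\mathbb C^{m+1}:z^p=Q(y),\ |y|=1\}
\]
with the circle action $\zeta\cdot(z,y)=(\zeta^{m+1}z,\zeta^py)$. The stabilizer is $\mathbb Z_p$ where $z=0$ and is trivial elsewhere. The quotient $B_p$ is $\mathbb{CP}^m$ with an orbifold singularity of order $p$ along $D$, and we give it the metric $\omega_{1/p}$. If $H$ is the hyperplane class, then $c_1^{orb}(B_p)=(m+1)H/p$, while the Euler class of $S_p\to B_p$ is $\pm H/p$. So, with a suitable orientation of the circle, $S_p$ has a connection form of period $2\pi$ with curvature $\omega_{1/p}/(m+1)$.

Take two such primes $p_1\ne p_2$, with connection forms $\theta_1,\theta_2$ and K\"ahler forms $\omega^{(1)},\omega^{(2)}$. Put $\Sigma=S_{p_1}\times S_{p_2}$ and $(B,g_B)=B_{p_1}\times B_{p_2}$. The circle $\{(\zeta,\zeta^{-1})\}$ acts freely on $\Sigma$, because $p_1$ and $p_2$ are coprime. Let it act on $S^2$ by rotation, and define
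\[
N=\Sigma/S^1,\qquad M=(\Sigma\times S^2)/S^1 .
\]
Then $M$ is a smooth $S^2$-bundle over $N$, of dimension $4m+3$.

The form $\theta=(\theta_1-\theta_2)/2$ is a connection on $\Sigma\to N$, and $\eta=(\theta_1+\theta_2)/2$ descends to $N$. Away from the two sections given by the poles, we consider metrics
\[
g=dt^2+a(t)^2\theta^2+b(t)^2\eta^2+c(t)^2g_B .
\]
Put
\[
k=4m,\qquad\ep=\frac1k,\qquad\hat\ep=\frac\ep{(1+4\ep)^2}=\frac m{4(m+1)^2}.
\]
The curvature forms $(\omega^{(1)}\mp\omega^{(2)})/(2m+2)$ of $\theta$ and $\eta$ are parallel on $B$ and orthogonal to each other. By O'Neill's formulas \cite[Chapter 9]{Be}, the Ricci tensor of a slice $\{t\}\times\Sigma$ is diagonal, with eigenvalues
\[
r_a=\hat\ep\,\frac{a^2}{c^4},\qquad r_b=\hat\ep\,\frac{b^2}{c^4},\qquad r_c=\frac1{c^2}-2\ep(r_a+r_b).
\]
The vector fields dual to $\theta$ and $\eta$ are Killing fields of constant length on each slice. So the shape operator is divergence free, and $Ric(\partial_t,\cdot)$ vanishes on the slices.

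For $f=f(t)$ put
\[
h=\frac d{dt}\log(abc^ke^{-f}),\qquad\LL v=\ddot v+h\dot v,\qquad
\sigma=\frac{\dot a^2}{a^2}+\frac{\dot b^2}{b^2}+k\frac{\dot c^2}{c^2}.
\]
Then $Ric+\nabla^2f=g$ is equivalent to (compare \cite{DW})
\begin{gather}
\LL\log a=r_a-1,\qquad\LL\log b=r_b-1,\qquad\LL\log c=r_c-1,\label{tang}\\
E:=\dot h+1+\sigma=0 .\label{norm}
\end{gather}
These equations depend on $m$ but not on $p_1$ or $p_2$.

\medskip

\noindent{\bf A perturbed system.} We look for functions $\Theta,\varphi,u,\psi$ of $x\in[-1,1]$, with $\Theta(\pm1)=0$ and $\Theta>0$ in the interior, and set
\[
dt=\frac{dx}{\sqrt\Theta},\quad a=\sqrt\Theta\,e^\varphi,\quad b=\hat\ep^{-1/2}e^{\ep u},\quad c=e^{\ep\psi},\quad f=\varphi+\ep u+\psi .
\]
A prime now denotes $d/dx$. We have $h=\dot\Theta/(2\Theta)$ and
\[
\LL v=(\Theta v')',\qquad r_a=\hat\ep\,\Theta e^{2\varphi-4\ep\psi},\qquad r_b=e^{\ep(2u-4\psi)} .
\]
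Write $e_\ep(v)=(e^{\ep v}-1)/\ep$ and $e_0(v)=v$. For real parameters $(\ep,\alpha)$ and unknown constants $\nu_1,\nu_2,\nu_3$, consider the system
\begin{align}
\tfrac12\Theta''+\LL\varphi&=r_a-1,\label{a}\\
\LL u&=e_\ep(2u-4\psi),\label{b}\\
\LL\psi&=e_\ep(-2\psi)-2r_a-2r_b+\nu_1x,\label{c}\\
\LL f+2f&=\nu_2x+\nu_3,\label{d}\\
(\Theta'e^\varphi)(\pm1)&=\mp2,\qquad\int_{-1}^1x\psi\,dx=\tfrac23\alpha .\label{e}
\end{align}
When $\nu_1=0$, equations \eqref{a}--\eqref{c} are exactly \eqref{tang}. For $\ep=0$ and any $\alpha$, a solution is
\begin{equation}\label{zero}
\Theta=1-x^2,\quad\varphi=0,\quad u=\alpha x-2,\quad\psi=\alpha x-1,\quad(\nu_1,\nu_2,\nu_3)=(0,0,-2).
\end{equation}
We work in the Banach spaces
\begin{gather*}
Y=\{\Theta\in C^2[-1,1]:\Theta(\pm1)=0\},\\
X=\{v\in C^1[-1,1]:(1-x^2)v'\in C^1[-1,1]\}.
\end{gather*}

\begin{lemma}\label{ift}
For $(\ep,\alpha)$ near $(0,1)$, the system \eqref{a}--\eqref{e} has a solution in $Y\times X^3\times\mathbb R^3$ which depends smoothly on $(\ep,\alpha)$ and equals \eqref{zero} for $\ep=0$. The functions $\Theta,\varphi,u,\psi$ are smooth on $[-1,1]$.
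\end{lemma}

\noindent{\bf Proof.} Division by $1-x^2$ is a bounded map from $Y$ to $C^1$. So the system defines a smooth map into $(C^0)^4\times\mathbb R^3$.

The Legendre operator $\LL_0v=((1-x^2)v')'$ maps $X$ onto the continuous functions of mean zero, and its kernel consists of the constants. It therefore has index zero. Up to compact terms, the linearization at \eqref{zero} is triangular in $\Theta\mapsto\Theta''$ and three copies of $\LL_0$, with three further unknowns and three further equations. Hence it is Fredholm of index zero.

Let $(\tilde\Theta,\tilde\varphi,\tilde u,\tilde\psi,\tilde\nu)$ lie in its kernel. Subtracting the linearization of \eqref{c} from that of \eqref{d} gives
\[
(\LL_0+2)\tilde\varphi=(\tilde\nu_2-\tilde\nu_1)x+\tilde\nu_3 .
\]
The operator $\LL_0+2$ is symmetric on $X$, with kernel $\mathbb Rx$. So $\tilde\nu_2=\tilde\nu_1$ and $\tilde\varphi=\beta x+\tilde\nu_3/2$ for some $\beta$. Then \eqref{a} gives $\tilde\Theta=\frac23\beta(x^3-x)$, and the boundary conditions become $-\frac23\beta\mp\tilde\nu_3=0$. Thus $\tilde\nu_3$, $\tilde\varphi$ and $\tilde\Theta$ vanish.

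Next, $(\LL_0+2)\tilde\psi=\tilde\nu_1x$ and $\int x\tilde\psi=0$ give $\tilde\nu_1=0$ and $\tilde\psi=0$. Finally, $(\LL_0-2)\tilde u=0$ gives $\tilde u=0$. So the linearization is invertible, and the implicit function theorem applies.

For regularity, suppose that $\Theta\in C^{j+1}$ and $\varphi,u,\psi\in C^j$, where $j\ge1$. By \eqref{b}--\eqref{d}, $\LL v\in C^j$ for $v=\varphi,u,\psi$. The function $\Theta v'\in C^{j+1}$ vanishes at $\pm1$, where $\Theta$ has simple zeros, so $v'\in C^j$. Also $\Theta''\in C^j$ by \eqref{a}. Smoothness follows by induction. \hfill$\square$

\begin{lemma}\label{obs}
For every small $\ep>0$ there is an $\alpha$ near $1$ such that the solution in Lemma \ref{ift} has $\nu_1=\nu_2=0$ and $E\equiv0$.
\end{lemma}

\noindent{\bf Proof.} We first derive the contracted Bianchi identity, which is the usual way to recover \eqref{norm} in cohomogeneity one; see \cite{DW}. Let $R=r_a+r_b+kr_c$. Then $\dot R=-2(r_a\dot a/a+r_b\dot b/b+kr_c\dot c/c)$, and \eqref{a}--\eqref{d} give
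\begin{align*}
\dot h+h^2&=R-(k+2)+2f+(\nu_1-\nu_2)x-\nu_3,\\
\dot\sigma+2h\sigma&=-\dot R-2(h+\dot f)+2\ep\nu_1x\dot\psi .
\end{align*}
Differentiating the first identity and adding the second, we obtain
\begin{equation}\label{bian}
(\Theta E)'=\Theta\big(\nu_1(1+2\ep x\psi')-\nu_2\big).
\end{equation}
The function
\[
E=1+\tfrac12\Theta''+\Theta'\varphi'+\Theta(\varphi'^2+\ep^2u'^2+\ep\psi'^2)
\]
is bounded, so $\Theta E$ vanishes at $\pm1$. Integrating \eqref{bian} has two consequences for small $\ep$. First, $\nu_2=0$ implies $\nu_1=0$ and $E\equiv0$. Second, since $\nu_1=O(\ep)$, we always have $\nu_1-\nu_2=O(\ep^2)$ and $\Theta E=O(\ep^2)$.

It remains to find a zero of $\nu_2$. Put $F=\dot f=\sqrt\Theta f'$. The derivative of \eqref{d} and equation \eqref{a} read
\[
\LL F=(\sigma-1-E)F+\nu_2\sqrt\Theta,\qquad\LL a=\Big(\frac{\dot a^2}{a^2}+r_a-1\Big)a .
\]
The expression $a\LL F-F\LL a=\big(\Theta a^2(f'e^{-\varphi})'\big)'$ has integral zero. Hence
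\[
\nu_2\int_{-1}^1\Theta e^\varphi dx=\int_{-1}^1\Theta e^\varphi f'\big(r_a+E-\ep\Theta\psi'^2-\ep^2\Theta u'^2\big)dx .
\]
Inserting \eqref{zero} and $\Theta E=O(\ep^2)$, we find
\[
\nu_2=\tfrac45\,\ep\,\alpha(1-\alpha^2)+O(\ep^2),
\]
uniformly for $\alpha$ near $1$. So for small $\ep>0$, $\nu_2$ changes sign on a fixed small interval around $\alpha=1$, and it has a zero there. \hfill$\square$

\medskip

\noindent{\bf Proof of Theorem \ref{th4}.} Let $m$ be so large that Lemma \ref{obs} applies to $\ep=1/(4m)$. Then \eqref{tang} and \eqref{norm} hold. By the boundary conditions in \eqref{e} and the smoothness of $\Theta$ and $\varphi$, the fibre metric $dx^2/\Theta+\Theta e^{2\varphi}\theta^2$ is smooth on $S^2$, with $x$ as height function. Since $b$, $c$ and $f$ are smooth functions of $x$, both $g$ and $f$ are smooth on $M$. The soliton is non-trivial, because $f'=\alpha+O(\ep)$.

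The two sections $N_\pm=\{x=\pm1\}$ are at distance
\[
\ell=\int_{-1}^1\frac{dx}{\sqrt\Theta}=\pi+O(1/m).
\]
Take two points at distances $t_1$ and $t_2$ from $N_-$. One of the numbers $t_1+t_2$ and $2\ell-t_1-t_2$ is at most $\ell$. Joining the points through the corresponding section gives
\[
d\le\ell+\max_\pm\,{\rm diam}\,N_\pm .
\]

The metric on $N_\pm$ is $b^2\eta^2+c^2g_B$, where $c=1+O(1/m)$ and $b$ does not depend on $p_1,p_2$. Fix a point $o\in D\times D\subset B$. Lifting paths horizontally shows that every point of $N_\pm$ is within distance $c\,{\rm diam}\,B$ of the fibre over $o$. This fibre is the image of $(S^1/\mathbb Z_{p_1})\times(S^1/\mathbb Z_{p_2})$. Therefore
\[
{\rm diam}\,N_\pm\le2c\,{\rm diam}\,B+\pi b\Big(\frac1{p_1}+\frac1{p_2}\Big).
\]
Keep $m$ fixed and take $p_1,p_2$ large. By Theorem \ref{thBG}, the right side is then at most a universal constant times $m^{-1/2}$. Hence $d\le\pi+C/\sqrt m$. \hfill$\square$

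\end{document}
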